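# Breathing holes and strange attractors of localized traveling waves coupled to a long-wave mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulses and holes are studied analytically in a real Ginzburg-Landau equation with advective coupling to a long-wave mode. For narrow fronts we prove that stable breathing holes exist. We also show that pulses undergo a generic triple-zero bifurcation while all other modes are damped, so that they can move on a strange attractor. If the growth rate of the waves is a sufficiently convex function of the long-wave mode, holes become chaotic as well.

Keywords: chaos, localized patterns, fronts.

Traveling waves in binary-fluid convection can be confined to a small part of the system [1,2]. Several properties of these pulses are captured by a Ginzburg-Landau equation in which the waves advect a slow concentration mode [3]. For weak diffusion of that mode Herrero and Riecke described a pulse as a bound pair of fronts [4]. Their subsequent simulations [5] showed stable holes and, for stronger diffusion, pulses that start to breathe, double their period and become chaotic. They found no oscillating holes. The front equations of [4] do not cover these oscillations, and we know of no later derivation of them.

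In this paper we prove that chaotic pulses occur in the equations simulated in [5], and that the same equations have stable breathing holes. One further term of the model yields chaotic holes. The mechanism is a lag of the long-wave mode, which gives each front an inertia. The two front velocities and the length of the structure then become three slow variables. We locate a point at which all three are marginal and apply the known unfolding of such a point. No numerical computation is used.

We consider, for real $A$ and on the whole line,

$$\partial_tA+s\partial_xA=d\partial_x^2A+R(A,C),\qquad R=(-1+C+f_2C^2)A+cA^3-A^5,\tag{1}$$

$$\partial_tC=\delta\partial_x^2C-\alpha C+h\partial_xA^2.\tag{2}$$

The coefficient $f_2$ belongs to the general equations given in [5]. The system simulated there is the case $f_2=0$. We measure $x$ in units of $\sqrt{\delta/\alpha}$, $t$ in units of $1/\alpha$, and $s,h$ in units of $\sqrt{\alpha\delta}$. This gives

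$$\epsilon\sigma(\partial_tA+s\partial_xA)=\epsilon^2\partial_x^2A+R,\qquad \partial_tC=\partial_x^2C-C+h\partial_xA^2,\tag{3}$$

with $\epsilon=\sqrt{\alpha d/\delta}$ and $\sigma=\sqrt{\alpha\delta/d}$. For small constant $C$ and $c$ near $c_*=4/\sqrt3$, the stable zeros of $R$ are $A=0$ and $A^2=B(C)$, where

$$B=\tfrac12(c+S),\qquad S=\sqrt{c^2-4+4C+4f_2C^2}.$$

In the variable $y=x/\epsilon$ they are joined by the fronts

$$A_y=\pm\frac{A(B-A^2)}{\sqrt3},\qquad\text{which solve}\quad A_{yy}\mp NA_y+R=0,\quad N=\frac{4B-3c}{\sqrt3}.\tag{4}$$

A pulse consists of a rising front with a falling front to its right. In a hole the order is reversed. Stability and attraction are meant up to translations, for real perturbations in the space of bounded, uniformly continuous functions with a first derivative of the same kind. The results are as follows.

**(I)** *For every $f_2$, including $f_2=0$, eqs. (1,2) have asymptotically stable steady holes that undergo a supercritical Hopf bifurcation. Asymptotically stable holes of periodically varying length therefore exist for an open set of parameters. The same is true of pulses.*

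**(II)** *Let $f_2<3/4$. For every sufficiently small $\sigma$, and then every sufficiently small $\epsilon$, there is a point $(c,s,h)$ at which a pulse has an exponentially attracting three-dimensional center manifold. On it $(c,s,h)$ unfold a nilpotent singularity of codimension three generically. Every neighborhood of this point contains parameters with stable steady pulses, with stable breathing pulses, and with Shilnikov homoclinic orbits. It also contains a set of positive measure for which the pulse moves on a strange attractor, with chaotically varying velocity. For $f_2>15/26$ the same holds for holes.*

We begin with the limit of sharp fronts. Let them lie at $x_1=0$ and $x_2=L$ in a frame of velocity $v=2u$. Put $\tau_1=\tau$ and $\tau_2=-\tau$, with $\tau=1$ for a pulse and $\tau=-1$ for a hole. Let $\chi$ be the indicator function of the region occupied by waves. The operator $T_\lambda=1+\lambda-v\partial_x-\partial_x^2$ has the Green's function

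$$G_\lambda(x)=\frac{e^{-ux-\kappa_\lambda|x|}}{2\kappa_\lambda},\qquad\kappa_\lambda=\sqrt{1+u^2+\lambda}.$$

We write $C=hB(0)W$, $a=h/S(0)$ and $B(C)=B(0)[1+aY(W)]$. Expanding the square root gives

$$Y=W-\tfrac32naW^2+O(a^2+|a||c-c_*|),\qquad n=1-\tfrac43f_2.$$

With $g=\sqrt3\sigma/(4aB(0))$ and $\rho=\sqrt3N(0)/(4aB(0))$, steady structures are determined by

$$W=G_0'*[\chi(1+aY(W))],\qquad E_i\equiv g(v-s)+\tau_i(\rho+Y_i)=0.\tag{5}$$

Here $Y_i$ and $Y_i'$ denote the values of $Y$ and $Y'$ at $W(x_i)$. For small $a$ the first equation is a contraction. The two conditions $E_i=0$ can be solved for $s$ and $c$.

Now displace the fronts by $\xi_ie^{\lambda t}$. The perturbation $w$ of $W$ satisfies

$$\mathcal T_\lambda w\equiv T_\lambda w-a(\chi Y'w)'=-\sum_k\xi_k\tau_k(1+aY_k)\,\delta'(x-x_k),\tag{6}$$

and the front conditions become

$$(M\xi)_i\equiv g\lambda\xi_i+\tau_iY_i'\,(w+\xi_iW')(x_i)=0.\tag{7}$$

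The combination $w+\xi_iW'$ is continuous at $x_i$. Let $V_k^\lambda=\tau_k(1+aY_k)\mathcal T_\lambda^{-1}\delta'(x-x_k)$. Then $W'=V_1^0+V_2^0$ and $V_k^\lambda=V_k^0-\lambda\mathcal T_\lambda^{-1}V_k^0$, so that

$$M=\begin{pmatrix}\lambda F_1(\lambda)-P(0)&P(\lambda)\\-Q(\lambda)&\lambda F_2(\lambda)+Q(0)\end{pmatrix},$$

$$F_k=g+\tau_kY_k'(\mathcal T_\lambda^{-1}V_k^0)(x_k),\qquad P=-\tau_1Y_1'V_2^\lambda(0),\qquad Q=\tau_2Y_2'V_1^\lambda(L).$$

The $F_k$ describe the response of each front to its own field, and $P,Q$ describe the interaction. For $D=\det M$ we have

$$\frac D\lambda=\lambda F_1F_2+Q(0)F_1-P(0)F_2+\frac{PQ-P(0)Q(0)}{\lambda}\equiv D_0+D_1\lambda+D_2\lambda^2+\dots\tag{8}$$

Since $\partial_vW=\mathcal T_0^{-1}W'$, we also have

$$\partial_vE_1=F_1(0)+P'(0),\qquad\partial_LE_1=P(0).\tag{9}$$

The next statement justifies this limit. It adapts the singular limit eigenvalue method of Nishiura and Fujii [6] to the advective coupling.

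**(III)** *Given $f_2$ and a bound on $|v|$, there is an $r>0$ with the following property. Fix $\sigma>0$ and a point $(v,L,c,s,h)$ with $L>0$, $0<h<r$ and $|c-c_*|<r$. For small $\epsilon$ there are functions $E^\epsilon$ and $M^\epsilon(\lambda)$, analytic on a neighborhood of this point that does not depend on $\epsilon$. The zeros of $E^\epsilon$ correspond to the steady pulses (holes) of (3) near the two-front profile. Their spectrum in $\operatorname{Re}\lambda\ge-1/2$ consists of the zeros of $\det M^\epsilon$ and is bounded uniformly in $\epsilon$. The order of a zero is the algebraic multiplicity, and $\dim\ker M^\epsilon$ is the geometric one. As $\epsilon\to0$, $E^\epsilon\to E$ and $M^\epsilon\to M$ locally uniformly with all derivatives.*

To prove (III), let $U$ consist of two fronts (4) for $C=0$, $c=c_*$, glued smoothly at the midpoint, with $U(x_i)=1$. Put $H=\partial_y^2+R_A(U,0)$. Choose smooth cutoffs $\theta_1(x)+\theta_2(x)=1$ with $\theta_i=1$ near $x_i$. We identify any pair $\nu=(\nu_1,\nu_2)$ with the function $\nu_1\theta_1+\nu_2\theta_2$. In supremum norms, with derivatives taken in $y$, the operator

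$$(\psi,\nu)\mapsto\big(H\psi+\nu U_y,\ \psi(x_1),\ \psi(x_2)\big)\tag{10}$$

has a bounded inverse as $\epsilon\to0$, with a bound independent of $L$. For small $r_1>0$ the same holds for $H-\Lambda$, uniformly in $|\Lambda|\ge r_1$, $\operatorname{Re}\Lambda\ge-r_1/2$.

Indeed, these operators have Fredholm index zero, and large $|\Lambda|$ is covered by the resolvent bound for $\partial_y^2$. If the bounds failed, normalized approximate null vectors could be recentered near their maxima. They would converge to a nontrivial bounded solution for a constant state or for a single front. The constant states admit none, since $R_A=-1$ or $-4$ there. For a single front the operator is self-adjoint, and its largest eigenvalue $0$ is simple and isolated, with eigenfunction $U_y$. This excludes the stated $\Lambda$. In (10), pairing with $U_y$ forces $\nu_i\to0$, and the condition at $x_i$ then removes $U_y$ itself.

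For the steady waves we solve

$$A_{yy}+\nu A_y+R(A,C)=0,\qquad C=hG_0'*A^2,\qquad A(x_i)=1.\tag{11}$$

Because $G_0'$ is integrable, (10) and the contraction principle give a unique solution $(A,\nu)$ near $(U,0)$ when $r$ is small. It is analytic and bounded on a complex parameter neighborhood independent of $\epsilon$. Complex $L$ is admitted by stretching $x$ so that the fronts stay in place. The solution is a traveling wave exactly when

$$E_i^\epsilon\equiv g(v-s)-g\nu_i/\sigma=0,\qquad i=1,2.$$

Its translates converge, as $x\to\pm\infty$, to the unique small perturbation of the background that solves the same equation, which is the background itself. The wave is therefore localized.

The field $C$ is uniformly Lipschitz in $x$, so subsequences converge as $\epsilon\to0$. In the variable $y$ centered at $x_i$, the limit of $A$ solves (11) with constant $C$ and is close to $U$. By uniqueness it is the front (4), and $\nu_i\to-\tau_iN(C(x_i))$. At all other points the same argument gives $A^2\to\chi B(C)$. Dominated convergence yields the first equation of (5). Its solution is unique, and hence $E^\epsilon\to E$.

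For the spectrum, note that $\|G_\lambda'\|_1$ and $\|\lambda G_\lambda\|_1$ are bounded on $\operatorname{Re}\lambda\ge-1/2$. Eliminating the perturbation of $C$ leaves the operator

$$\mathcal L_\lambda\psi=\psi_{yy}+\nu\psi_y+(R_A-\epsilon\sigma\lambda)\psi+hR_C\,G_\lambda'*(2A\psi).$$

Fix $r_1$ small and then $r$ much smaller. For $|\epsilon\sigma\lambda|\ge r_1$, $\mathcal L_\lambda$ is a small perturbation of $H-\epsilon\sigma\lambda$ and is invertible. For the remaining $\lambda$ write $\psi=-\xi A_x+\tilde\psi$ with $\tilde\psi(x_i)=0$. By (10), the equation

$$\mathcal L_\lambda\psi=(\sigma/g)\,mA_y$$

determines $\tilde\psi$ and the pair $m$ for each given $\xi$. We define $M^\epsilon\xi=m$. This makes $\mathcal L_\lambda$ analytically equivalent to the direct sum of $M^\epsilon(\lambda)$ and an identity, which proves the assertions on multiplicities.

Differentiating (11) gives

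$$\mathcal L_\lambda(-\xi A_x)=\sigma\lambda\xi A_y+R_CZ+o(1),\qquad Z=\xi C_x-hG_\lambda'*\big(\xi(A^2)_x\big).$$

The $o(1)$ terms are bounded multiples of $A_y$ and $A_{yy}$, supported away from the fronts. The singular parts of $Z$ cancel, since

$$T_\lambda Z=\lambda\xi C_x-h\xi'(A^2)_x-2\xi'C_{xx}-(\xi''+v\xi')C_x.$$

Apart from the first term, the right side is a bounded function plus the derivative of one. Thus $Z$ is bounded uniformly in $\epsilon$ and $\lambda$, and uniformly Lipschitz for bounded $\lambda$. It follows that $\tilde\psi$ is bounded and $M^\epsilon=g\lambda+O(1)$, which excludes large eigenvalues.

For fixed $\lambda$ the comoving perturbation $\tilde w=Z+hG_\lambda'*(2A\tilde\psi)$ of $C$ is uniformly Lipschitz, and we take limits as before. Away from the fronts, $2A\tilde\psi\to\chi B'(C)\tilde w$. At a front the limit equation is the derivative of (4) with respect to $C$, so

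$$(\sigma/g)m_i\to\sigma\lambda\xi_i+\tau_iN'\tilde w(x_i).$$

The function $\tilde w-\xi C_x=hG_\lambda'*(2A\psi)$ converges to $hB(0)$ times the unique solution of (6). Hence $M^\epsilon\to M$. Vitali's theorem upgrades both limits to convergence with all derivatives, and (III) is proved.

The functions $E$ and $D$ also determine the bifurcations. Suppose that $\det M^\epsilon$ has a zero of order $k+1$ at $\lambda=0$, no other zero with $\operatorname{Re}\lambda\ge0$, and that $M^\epsilon(0)\ne0$. Fixing the frame by a linear phase condition removes the translation mode. What remains is a semilinear parabolic equation with a single $k\times k$ Jordan block at zero and a spectral gap. It has an exponentially attracting center manifold of any finite smoothness [7], on which the flow can be written as

$$X^{(k)}=\Psi(X,X',\dots,X^{(k-1)};\mu).$$

Here $\mu$ denotes $k$ control parameters, among them $c$ and $s$. Let $\Psi_j=\partial\Psi/\partial X^{(j)}$.

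As in [8], we avoid computing $\Psi$. Its equilibria are the steady waves. These form a smooth manifold with $\partial_\mu\Psi\neq0$, because (5) can be solved for $c$ and $s$. On that manifold $\lambda^k-\sum_j\Psi_j\lambda^j$ is the factor of $\det M^\epsilon/\lambda$ that contains the small zeros. The direction $\partial_X$ is that in which $(v,L)$ can vary at fixed $\mu$ with $dE_1=0$. We call it the fold direction. Consequently:

(a) $\partial_X^2\Psi\ne0$ exactly when $D_0$ has a nonzero derivative in the fold direction.

(b) The unfolding is generic, i.e. $(X,\mu)\mapsto(\Psi,\Psi_0,\dots,\Psi_{k-1})$ has full rank, exactly when $D_0,\dots,D_{k-1}$ are coordinates on the manifold of steady waves.

By (III) and the implicit function theorem, it suffices to check these conditions and the location of the other zeros at $\epsilon=0$.

We turn first to the holes and prove (I). Let $a\to0$ with $g$ fixed, and use $\rho$ and $s$ as parameters. Then $P=G_\lambda'(-L)$, $Q=-G_\lambda'(L)$ and

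$$F_1=F_2=F=g-\frac{u}{2\kappa_0\kappa_\lambda(\kappa_0+\kappa_\lambda)}.\tag{12}$$

None of these depends on $\tau$. In this limit a hole has the same spectrum as the pulse with the opposite $\rho$. With $\lambda=\kappa_0^2z$, $q=\sqrt{1+z}$, $b=u/\kappa_0$ and $\ell=\kappa_0L$,

$$2\lambda F=z\Big[2g\kappa_0^2-\frac b{q(q+1)}\Big],\qquad 2P=\Big(1-\frac bq\Big)e^{(b-q)\ell},\qquad 2Q=\Big(1+\frac bq\Big)e^{-(b+q)\ell}.$$

Take $g=3\eta^2/16$ small and $u$ large and positive. Replace $(v,L)$ by $(\phi,\varrho)$, defined through

$$2g\kappa_0^2-\tfrac12b=\tfrac38\eta\phi,\qquad e^{-2\ell}=\tfrac9{64}\eta^3\varrho.$$

Then $1-b=\frac38\eta^2(1+O(\eta))$. For $z=\eta\zeta$, eq. (8) gives

$$\frac{256\,D}{9\eta^4\zeta}\to\zeta(\zeta+\phi)^2-(\zeta+\phi)+\varrho\qquad(\eta\to0),\tag{13}$$

locally uniformly in complex $\zeta,\phi,\varrho$. At $\phi=\varrho=1$ the limit is $\zeta^2(\zeta+2)$. Its two lowest coefficients, $\varrho-\phi$ and $\phi^2-1$, are coordinates there. The double zero therefore persists and satisfies (b).

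There are no further zeros with $\operatorname{Re}z\ge0$. For $|z|\ge K\eta$ with $K$ large, $|\lambda F|$ is bounded below by a constant times $|z|\min(|z|,1)$. The terms of $D$ other than $(\lambda F)^2$ are $O(\eta^2|\lambda F|)$ and $O(\eta^3\min(|z|,1))$, so they are smaller. The region $|z|\le K\eta$ is covered by (13).

In (9) both derivatives equal $g(1+o(1))$, so $dv=-(1+o(1))\,dL$ in the fold direction. There $d\phi=O(dL)$, while $d\varrho\simeq-2\kappa_0\,dL$ is much larger. The fold direction thus tends to the $\varrho$-axis. Along it the quadratic factor of (13) is, to first order,

$$\zeta^2-\tfrac14(\varrho-1)\zeta+\tfrac12(\varrho-1).$$

Hence $\partial_X\Psi_0$ and $\partial_X\Psi_1$ are nonzero and of opposite sign. This is a generic Bogdanov-Takens point of the type with a supercritical Hopf bifurcation and a stable limit cycle [9]. Since $dL\ne0$, the length can serve as $X$, and it oscillates on the cycle.

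We fix $\eta$, then a small $a>0$, then a small $\epsilon$. The conditions persist at each step because the dependence on $a$ is analytic and $M=g\lambda+O(1)$. This proves (I).

For chaos we need a third marginal mode. It arises for long, slow structures, through a small difference between the two fronts. Let $\sigma\to0$ with

$$a\asymp\sigma^{1/2},\qquad u=O(a),\qquad c-c_*=O(a^2),\qquad p\equiv\tfrac12Le^{-L}\asymp a^2.$$

Put $\bar u=u+a/4$, $u_1=\bar u+\tau a/4$ and $\kappa=\sqrt{1+\lambda}$. We claim that for $\operatorname{Re}\lambda\ge-2/|L|$

$$P=\tfrac12e^{-\kappa L}(1+u_1L)+O(ae^{-L}),\qquad Q=\tfrac12e^{-\kappa L}(1-u_1L)+O(ae^{-L}),\tag{14}$$

$$F_k=g-\frac{\bar u}{2\kappa(\kappa+1)}+O(a^2),\tag{15}$$

and that

$$F_k(0)=g-\frac{\bar u}4+\tau_k\Phi+O(a^{5/2}),\qquad\Phi=\frac{3n-1}8a\bar u+\frac n{24}a^2.\tag{16}$$

The estimates hold also for complex $a$, $u$, $c$ of the stated sizes and for bounded $\operatorname{Im}L$. They can therefore be differentiated by Cauchy's formula.

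For (14), expand $\mathcal T_\lambda^{-1}$ in powers of the operator $w\mapsto G_\lambda'*(a\chi Y'w)$, where $Y'=1+O(a)$. In the norm $\sup e^{\min(|x-x_k|,|L|)}|w|$, the function $G_\lambda'(x-x_k)$ has norm $O(1)$ and convolution with $G_\lambda'$ has norm $O(L)$. Terms of second and higher order thus contribute $O(a^2L^2e^{-L})$. Up to a factor $1+O(a)$ and an error of this size,

$$P=G_\lambda'(-L)+a\int\chi(x)G_\lambda'(-x)G_\lambda'(x-L)\,dx.$$

The first term is $\frac12e^{-\kappa L}(1+uL)+O(ae^{-L})$. For $0<x<L$ the product of the two kernels is $\frac14e^{-\kappa L}+O(aLe^{-L})$. The rest of the line contributes $O(e^{-L})$ to the integral. Thus $u$ is replaced by $u+a/2$ for a pulse and is unchanged for a hole, which gives $u_1$ in both cases. The computation for $Q$ is the same.

For (15), use the same series in the supremum norm. The zeroth-order term is (12). In the first-order term we may put $u=0$ and replace the support of $\chi$ by a half-line ending at $x_k$. The integrands are then even in $x-x_k$, so the result is half of that for $\chi\equiv1$. For $\chi\equiv1$ this term only shifts $u$ by $a/2$. The shift is therefore $a/4$.

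For (16), note that the other front alters the equations only at distance $L$ or more from $x_k$. In the norm $\sup e^{-3|x-x_k|/4}|w|$ it changes $W$ and $\chi$ by $O(e^{-3L/4})$. Both enter $F_k$ only with a factor $a$. Up to $O(a^{5/2})$ we may therefore consider an isolated front, for which $F_k(0)=\partial_vE_k$.

Take a rising front at $x=0$. For $x<0$ we have $W'=(\kappa_0-u)W$. For $x>0$,

$$W''+\big(2u_++O(a^3)-3na^2W\big)W'-W=0,\qquad u_+=u+a/2.$$

With $\omega=u_++\sqrt{1+u_+^2}$, its stable manifold is

$$W'=-\omega W+\frac{3na^2\omega^2}{2\omega^2+1}W^2+O(a^3).$$

The jump of $W'$ at the front is $-1-aY$. Hence $W_0=W(0)$ satisfies

$$\Big(\kappa_0+\sqrt{1+u_+^2}-\frac a2\Big)W_0+\frac{3na^2}{2(2\omega^2+1)}W_0^2=1+O(a^3),$$

uniformly for $u$ in a fixed disc. For $u=O(a)$ this gives

$$W_0=\frac12+\frac a8+O(a^2),\qquad\partial_uW_0=-\frac{\bar u}2\Big(1+\frac a2\Big)+\frac{na^2}{12}+O(a^3).$$

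Inserting this and $Y'(W_0)=1-\frac32na+O(a^2)$ into $\partial_vE=g+\frac12Y'\partial_uW_0$ yields (16) for $\tau_k=1$. The reflection $(x,W,a,u)\to(-x,-W,-a,-u)$ yields it for $\tau_k=-1$.

We can now locate the triple zero. At fixed $\sigma$ the steady waves are parametrized by $(v,L,a)$. Indeed, $E_1=E_2$ requires $\rho=-(Y_1+Y_2)/2=O(a)$, which determines $c=c_*+O(a^2)$, and the remaining condition determines $s$. We use instead the coordinates $(\beta,\hat p,\varphi)$ defined by

$$\bar u=\beta a,\qquad p=\hat pa^2,\qquad\sigma=a^2(\beta+4\varphi a).$$

Then $g-\bar u/4=\varphi a^2+O(a^3)$ and $\Phi=\hat\Phi a^2$, with $\hat\Phi=(3n-1)\beta/8+n/24$.

By (15), $F_k'(0)=3\bar u/16+O(a^2)$. By (14), $Q(0)-P(0)=-2u_1p+O(a^3/L)$ and $PQ=\frac14e^{-2\kappa L}+O(ae^{-2L})$. We expand (8), applying Cauchy's formula on $|\lambda|\le1/|L|$, and obtain

$$\begin{aligned}
LD_0/(pa^2)&=2\tau\hat\Phi-\hat p+O(1/L),\\
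D_1/a^4&=\varphi^2-\hat\Phi^2+\tfrac12\hat p^2-\tfrac38\beta(\beta+\tau/4)\hat p+O(1/L),\\
D_2/a^3&=\tfrac38\beta\varphi+O(1/L).
\end{aligned}\tag{17}$$

The leading terms vanish for $\varphi=0$, $\hat p=2\tau\hat\Phi$ and $\tau\hat\Phi=\frac34\beta(\beta+\tau/4)$. The last condition reads

$$36\beta^2+\tau(15-18n)\beta-2\tau n=0.\tag{18}$$

Since $\sigma$ and $p$ are positive, we need $\beta>0$ and $\beta+\tau/4>0$.

For pulses the left side of (18) is negative at $\beta=0$ when $n>0$, i.e. $f_2<3/4$. For holes it is negative at $\beta=1/4$ when $n<3/13$, i.e. $f_2>15/26$. In either case the larger root is admissible and simple. For the pulses of [5], $n=1$ and

$$\beta=\frac{1+\sqrt{33}}{24}.$$

Simplicity of the root makes the Jacobian of the leading terms of (17) nonzero. For small $\sigma$ there is therefore an exact solution of $D_0=D_1=D_2=0$, and it satisfies (b).

At this point all other modes are damped. By (15),

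$$F_k=\frac{\bar u\lambda(\kappa+2)}{4\kappa(\kappa+1)^2}+O(a^2).$$

For $|\lambda|\ge a^{1/2}$ and $\operatorname{Re}\lambda\ge-a^{1/2}$, $|\lambda F_k|$ is thus at least a constant times $a^2$, whereas $P,Q=O(a^2/L)$. So $D$ has no zeros there. On the circle $|\lambda|=a^{1/2}$ we have $D=(3\bar u/16)^2\lambda^4(1+o(1))$. By Rouché's theorem there are exactly four zeros inside, and these are the four at the origin. Also $M(0)\ne0$, since $P(0)\neq0$.

It remains to verify (a). At the triple zero, (9) and (17) give

$$\partial_vE_1=\tau\Phi-p/2+O(a^2/L)=O(a^2/L),\qquad\partial_LE_1\simeq p/L.$$

Hence $dL/dv=O(1)$ in the fold direction. At fixed $a,g,c$, for $u$ varying by $O(a)$ and $L$ by $O(1)$, eqs. (8), (14) and (16) give

$$D_0=\frac pL\Big[2\tau\Phi-p-2u_1L\Big(g-\frac{\bar u}4\Big)+O\big(a\,|g-\bar u/4|\big)+O(a^{5/2})\Big].$$

Cauchy's formula then shows that at the triple zero

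$$\partial_vD_0=\frac pL\Big[\frac{u_1L}4+O(a)\Big],\qquad\partial_LD_0=\frac pL\,O(a^2).$$

Since $u_1\asymp a$ and $L\to\infty$, the derivative in the fold direction is nonzero. That direction has $dv\neq0$, so the velocity can serve as $X$.

Thus, for small $\sigma$ and then small $\epsilon$, the flow on the center manifold is a generic unfolding of the nilpotent singularity of codimension three. After the standard rescaling it is an arbitrarily small smooth perturbation of

$$X'''=\mu_1+\mu_2X'+\mu_3X''+X^2.\tag{19}$$

This equation has stable equilibria. At its Hopf bifurcation it can be written as $X'''+\gamma X''+X'+\gamma X+X^2=0$, and we take $\gamma>0$. For $X=Je^{it}+\text{c.c.}+\dots$, the quadratic response has the mean $-2|J|^2/\gamma$ and the second harmonic $J^2/(3\gamma+6i)$. The coefficient of $|J|^2J$ in $J'$ then has the real part

$$-\frac{\gamma^2+8}{\gamma(\gamma^2+1)(\gamma^2+4)}<0,$$

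so stable breathing sets in.

For the chaos we use the theorem of Ibáñez and Rodríguez [10], as completed in [11] (Theorems A and C and Sec. 5 there). It applies to any three-parameter family $X'''=\Psi$ with a nilpotent equilibrium at which $\partial_X^2\Psi\ne0$ and the rank condition in (b) holds. Arbitrarily close to that equilibrium the family has homoclinic orbits to a saddle-focus with eigenvalues $\lambda_u$ and $-\lambda_s\pm i\Omega$, $0<\lambda_s<\lambda_u$. It also has suspended Hénon-like strange attractors, in the sense of [12], for a parameter set of positive Lebesgue measure. Only finitely many derivatives of $\Psi$ enter, so the theorem applies on a center manifold, as in [8]. Because our center manifold attracts a neighborhood in the full phase space, its attractors are attractors of (1,2). This completes the proof of (II).

The location of the triple zero can be compared with the simulations. For $f_2=0$, eq. (5) gives $\sigma s\simeq2a$ and $\rho\simeq a/4$. In the original units this means

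$$\alpha\delta\simeq\frac{\beta^2s^4}{16d},\qquad h\simeq\frac{\beta s^3}{4\sqrt3\,d},\qquad c\simeq c_*+\frac{s^2}{4\sqrt3\,d}.$$

For $s=0.3$ and $d=0.05$ these expressions give $\alpha\delta\approx0.0008$, $h\approx0.022$ and $c\approx2.57$. Chaos was observed in [5] at $0.0013$, $0.03$ and $2.561$, respectively. Since $\beta$ slightly exceeds $1/4$, the pulse drifts slowly forward, as was also seen there. For holes with $f_2=0$, eq. (18) has no real root, which is consistent with their different behavior in the simulations. These parameters correspond to $a\approx0.67$, however, so the agreement is suggestive and no more.

In reaction-diffusion systems, breathing layers have been analyzed in [13], and chaotic ones have been computed in [14]. The closest rigorous result known to us is that of Chirilus-Bruckner, van Heijster and Rademacher [8]. They obtain a chaotically moving front by coupling a bistable equation to three slow fields, through a function chosen for that purpose. The use of a triple zero to find chaos goes back to [15]. In the present system there is only one slow field, and for the pulses the nonlinearity is that of the original model. The three slow modes are supplied by the two fronts and their separation.

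Within the complex Ginzburg-Landau equation, chaotic pulses have been found numerically [16]. Chaos has been proved there for many interacting pulses under forcing [17] and for strong third-order dispersion [18]. The chaos obtained here involves a single structure and needs neither forcing nor dispersion.

In conclusion, the chaotic pulses found numerically in [5] have been shown to exist in the same equations, and so have the oscillating holes that were not seen there. Chaotic holes have been obtained for $f_2>15/26$, so that for every $f_2$ at least one of the two structures can be chaotic. The proofs are asymptotic and do not extend to the particular parameter values of [5]. They also do not show that the strange attractors are reached from the Hopf branch by period doubling. Whether holes can have a strange attractor for $f_2=0$ remains open.
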